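\documentclass[pre,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\rr}{\mathbf{r}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CP}{\mathrm{CP}}

\begin{document}

\title{Beyond the logarithmic correction to normal diffusion in infinite-horizon billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the displacement at time $t$ of a tracer particle in the Lorentz gas on a square lattice. We prove that it lies within quadratic Wasserstein distance $O(t^{1/2-\delta})$ of a compound Poisson vector whose jumps follow the corridors and are cut off at length $t$. The law of this vector is explicit, except for a single length that depends on the radius of the scatterers. This determines the moments of order at most two to all orders in $1/\log t$. The normalized second moment is asymptotically affine in $\log t$, as has been assumed in numerical work. The normalized first moment is not: it contains a term $\log\log t$. The constant terms of the two moments obey an exact relation with no free parameter. We also show that $N$ independent trajectories resolve the linear term of the mean-squared displacement if and only if $N/t\to\infty$, and we find what is measured when they do not.
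\end{abstract}

\maketitle

The periodic Lorentz gas is one of the few mechanical systems whose transport laws can be derived from the equations of motion. With a finite horizon, transport is diffusive \cite{BS}. When the scatterers leave open corridors, the displacement $\rr(t)$ still has a Gaussian limit, but on the scale $\sqrt{t\log t}$. This was found by Bleher \cite{Bleher}, and proved by Sz\'asz and Varj\'u \cite{SV} for the collision map and by Dolgopyat and Chernov \cite{DC} for the flow. Each component of the limit has an explicit variance $\xi$. The mean-squared displacement grows twice as fast as this limit suggests. The doubling was explained by Dettmann \cite{Dettmann}. A proof was announced by B\'alint, Chernov and Dolgopyat (see Ref.~\cite{CGLS}), who published the analogous result for billiards with cusps \cite{BCD}.

Since $\log t$ is never large in practice, these leading terms say little about what is observed. Cristadoro, Gilbert, Lenci and Sanders \cite{CGLS} made this point by measuring the normalized moments
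\begin{equation}
m_1(t)=\frac{2}{\pi\xi t}\langle|\rr(t)|\rangle^2,
\qquad
m_2(t)=\frac{1}{2\xi t}\langle|\rr(t)|^2\rangle .
\end{equation}
They assumed both to be asymptotically of the form $\alpha_i+\beta_i\log t$, and found that the intercepts can dominate. Their values of $\beta_2$ are close to the expected value $2$, whereas those of $\beta_1$ lie between $1.10$ and $1.15$ instead of $1$. They had no prediction for the intercepts in general. They also estimated that the number of trajectories must grow like $t^2$.

Later work has followed two lines. One replaces the billiard by a L\'evy walk with independent flights. This was done for narrow corridors in Ref.~\cite{MZ}, and by Zarfaty \emph{et al.} \cite{Z18,Z19}, who found that $\log t$ should be replaced by a Lambert function. Fouxon and Ditlevsen \cite{FD} computed the tails and moments of this walk, in which one constant corrects both the Gaussian peak and the variance. They asked whether the refined limit law can be derived from the mechanics of the billiard.

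The other line is rigorous. It includes the bound $O(1/t)$ on correlations of the flow \cite{BBM}, local large deviations \cite{MPT}, a local limit theorem for the flow \cite{PT25}, and a law of the iterated logarithm \cite{BT}. Closest to our subject is the local limit theorem of P\`ene and Terhesiu \cite{PT21} for the collision map. It has the normalization $\sqrt{n\log(n\log n)}$, and thus exhibits an iterated logarithm. Its relative error is $O(1/\log n)$, which is the relative size of the intercepts themselves.

Here we approximate the law of $\rr(t)$ for the billiard flow with a relative error that is a negative \emph{power} of $t$. The approximation holds in mean square, so it covers both the center of the distribution and the ballistic trajectories that carry half of the variance. It yields complete expansions of the moments, an exact relation between the constant terms of $m_1$ and $m_2$, and the Lambert scaling of the characteristic function. It also shows that the critical number of trajectories is of order $t$, not $t^2$.

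Section~\ref{sec:model} introduces the model, and Sec.~\ref{sec:results} states the results. In Sec.~\ref{sec:blocks} we cut trajectories into independent blocks. These are used in Sec.~\ref{sec:proof} to prove the approximation, from which the moments are computed in Sec.~\ref{sec:moments}. Section~\ref{sec:conclusions} discusses what remains open.

\section{Lorentz gas and initial distributions}
\label{sec:model}

Disks of radius $0<\rho<1/2$ are centered at the points of $\mathbb Z^2$. A particle travels among them at unit speed and is reflected elastically. Let $M$ be the space of outgoing collision states modulo translations, $\FF$ the collision map, and $\mu$ its invariant Liouville probability, which is ergodic.

For the flight starting at $x\in M$, let $\tau(x)$ be its length and $\kappa(x)\in\mathbb Z^2$ the vector joining the centers of its two disks. Then
\begin{equation}
1-2\rho\le|\kappa|-2\rho\le\tau\le|\kappa|,
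\qquad \int\kappa\,d\mu=0,
\qquad \bar\tau\equiv\int\tau\,d\mu=\frac{1-\pi\rho^2}{2\rho}.
\end{equation}

Each primitive vector $\mathbf p\in\mathbb Z^2$ with $|\mathbf p|<1/(2\rho)$ defines an oriented corridor, with direction $\ee=\mathbf p/|\mathbf p|$ and width $1/|\mathbf p|-2\rho$. Put
\begin{equation}
\lambda_\ee=\frac{|\mathbf p|\,(1/|\mathbf p|-2\rho)^2}{2\pi(1-\pi\rho^2)},
\qquad
\xi=\frac12\sum_\ee\lambda_\ee .
\end{equation}
This $\xi$ is the variance $\xi_{\rm flow}$ of Ref.~\cite{CGLS}. By symmetry, $\sum_\ee\lambda_\ee\,\ee\otimes\ee=\xi I$.

When $|\kappa|$ exceeds a fixed constant, $\kappa$ lies within a bounded distance of exactly one ray $\mathbb R_+\ee$. We call $M_\ee$ the corresponding subset of $M$. We set $\hat\kappa=|\kappa|\ee$ on $M_\ee$ and $\hat\kappa=0$ outside these sets, so that $\kappa-\hat\kappa$ is bounded.

The initial distribution matters at the precision we seek. We draw $x$ from a probability $g\,d\mu$ and place the particle on the flight from $x$, at distance $U\tau(x)$ from its end. Here $U$ is independent of $x$ and uniform on $[0,1]$. We call $g$ \emph{admissible} if it satisfies two conditions.
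\begin{enumerate}
\item[(i)] There are weights $w_\ee=w_{-\ee}\ge0$ such that $g=w_\ee\tau/\bar\tau+O(1)$ on $M_\ee$, and $g$ is bounded elsewhere.
\item[(ii)] For some $a>0$, $\int\mathrm{osc}_\epsilon g\,d\mu=O(\epsilon^a)$ as $\epsilon\to0$. Here $\mathrm{osc}_\epsilon g(x)$ is the supremum of $|g(x)-g(x')|$ over flights $x'$ between the same two disks whose endpoints are within $\epsilon$ of those of the flight $x$.
\end{enumerate}
We write $\bar w=(2\xi)^{-1}\sum_\ee\lambda_\ee w_\ee$. The three usual choices are covered.

\emph{Equilibrium} corresponds to $g=\tau/\bar\tau$, with $w_\ee=1$.

\emph{Starting at a collision} corresponds to $g=1$, with $w_\ee=0$. Moving the starting point back to $x$ changes $\rr(t)$ by at most $2\min(\tau,t)$. This has $L^2$ norm $O(\sqrt{\log t})$, by Eq.~\eqref{eq:tail} below, and does not affect our statements.

\emph{Starting on the borders of a cell} with the flux measure is the choice of Ref.~\cite{CGLS}. The disks may be at the centers or at the corners of the cells. Here $g$ is proportional to the number $\chi(x)$ of borders crossed by the flight, and the particle starts at a uniformly chosen crossing. The $j$th crossing occurs at distance $j\tau/\chi+O(1)$, so this differs from our rule by a bounded shift. Condition (ii) holds because $\chi$ depends only on the cells containing the endpoints. Condition (i) holds with $w_\ee=\tau_{\rm R}(|e_1|+|e_2|)$, where $\tau_{\rm R}=\bar\tau/\int\chi\,d\mu$ is the mean time between crossings.

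Throughout, $g$ is admissible and $t$ is large. The constants $C,c,\delta>0$ may change from line to line, and $\gamma$ is Euler's constant.

\section{Asymptotic behavior of the displacement}
\label{sec:results}

\subsection{Approximation in mean square}

For random vectors $A$ and $B$, the Wasserstein distance $W_q(A,B)$ is the infimum of $\|A-B\|_q$ over all couplings. For a finite measure $\nu$ on $\mathbb R^2$, let $\CP(\nu)$ be the sum of the points of a Poisson process with intensity $\nu$. We write $\ee_{>s}=\{s'\ee:s'>s\}$.

Given $\ell>0$, let $\nu_t$ be the measure on the segments $\{s\ee:\ell<s\le t\}$ defined by
\begin{equation}
\nu_t(\ee_{>s})=\lambda_\ee\Big(\frac{t}{s^2}+\frac{w_\ee-1}{s}\Big),
\qquad \ell\le s<t .
\label{eq:nu}
\end{equation}
It has an atom of mass $\lambda_\ee w_\ee/t$ at $t\ee$, which accounts for particles that have not yet collided. Set $Z_t=\CP(\nu_t)$.

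\begin{theorem}\label{thm:main}
There are $\ell>0$ and $\delta>0$, depending only on $\rho$, such that for every admissible initial distribution
\begin{equation}
W_2\big(\rr(t),Z_t\big)=O(t^{1/2-\delta}).
\end{equation}
\end{theorem}

At this precision, the short flights and all correlations between flights thus enter only through the length $\ell$.

\subsection{Expansion of the moments}

Let $L=L(t)$ be the large solution of
\begin{equation}
L-\log L=\log t+a_1,
\qquad
a_1=2-\gamma+\log\frac{8\xi}{\ell^2}.
\label{eq:L}
\end{equation}
Thus $-L$ is the lower branch of the Lambert function at $-e^{-a_1}/t$. For a unit vector $\nn$ and $z>0$, put
\begin{equation}
H(\nn)=-\frac1\xi\sum_\ee\lambda_\ee(\nn\cdot\ee)^2\log\big[(\nn\cdot\ee)^2\big],
\qquad
h(z,\nn)=H(\nn)+1-\gamma-\log(16z).
\end{equation}
An overline on a function of $\nn$ denotes its average over the unit circle, and $\mathrm{Var}\,H=\overline{H^2}-\overline H^2$.

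\begin{theorem}\label{thm:moments}
{\rm(a)} For some $\delta>0$,
\begin{equation}
m_2(t)=2\log t+\alpha_2+O(t^{-\delta}),
\qquad \alpha_2=2\bar w-1-2\log\ell .
\label{eq:m2}
\end{equation}
{\rm(b)} Let $\kk=\sqrt{2z/(\xi tL)}\,\nn$. Uniformly in $\nn$ and for bounded $z$,
\begin{equation}
\big\langle e^{i\kk\cdot\rr(t)}\big\rangle=e^{-z(1+h/L)}+O(t^{-\delta}).
\label{eq:lambert}
\end{equation}
{\rm(c)} For $0<q<2$ and every integer $J\ge1$,
\begin{equation}
\langle|\rr(t)|^q\rangle=\Gamma(1+\tfrac q2)\,(2\xi tL)^{q/2}
\Big[1+\sum_{j=1}^J\frac{c_j(q)}{L^j}+O(L^{-J-1})\Big],
\label{eq:expansion}
\end{equation}
where the coefficients depend only on the corridors:
\begin{equation}
c_j(q)=\frac{(-1)^{j+1}\,q}{2\,j!\,\Gamma(1-q/2)}\int_0^\infty z^{j-1-q/2}e^{-z}\,\overline{h^j}\,dz .
\label{eq:cj}
\end{equation}
In particular,
\begin{equation}
m_1(t)=L-\frac{\pi^2+2\,\mathrm{Var}\,H}{8L}+O(L^{-2})
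=\log t+\log\log t+a_1+o(1).
\label{eq:m1}
\end{equation}
\end{theorem}

The leading term in Eq.~\eqref{eq:m2} is the doubling recalled in the introduction. The affine form assumed in Ref.~\cite{CGLS} is therefore correct for $m_2$. It fails for $m_1$, since $m_1-\log t$ diverges. Once the iterated logarithm is subtracted, the remaining constant is fixed by the intercept of the second moment:
\begin{equation}
a_1-\alpha_2=3-\gamma-2\bar w+\log(8\xi).
\label{eq:relation}
\end{equation}
The right-hand side is purely geometric. Note also that $a_1$ does not depend on the initial distribution, whereas $\alpha_2$ does. For example, $\alpha_2$ is smaller by exactly $2$ for a start at a collision than in equilibrium. Such sensitivity to the preparation is familiar for L\'evy walks \cite{ZK}.

\subsection{Averages over finitely many trajectories}

For independent trajectories $\rr_1,\dots,\rr_N$, let $\hat m_2=(2\xi tN)^{-1}\sum_{i}|\rr_i(t)|^2$. We let $t\to\infty$ with $N=N(t)$, and put $\theta=t/(2\xi N)$.

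\begin{theorem}\label{thm:sample}
The error $\hat m_2-m_2$ tends to zero in probability if and only if $N/t\to\infty$. Moreover:

{\rm(a)} If $\theta\to\theta_0\in(0,\infty)$, the error converges in distribution to a nondegenerate variable $B$ with
\begin{equation}
\log\EE e^{-aB}=\int_0^{\theta_0}a(1-e^{-av})\Big(\frac1v+\frac{\bar w-1}{\sqrt{\theta_0v}}\Big)dv .
\end{equation}

{\rm(b)} If $N/t\to0$ and $N/\log^2t\to\infty$, then
\begin{equation}
\hat m_2-\log\frac{2\xi tN}{\ell^2}-1+\gamma
\end{equation}
converges in distribution to the Landau law, that is, the stable law of index one with Laplace transform $e^{a\log a}$.
\end{theorem}

With $N\sim t^a$ trajectories, $a>0$, one therefore measures $[1+\min(a,1)]\log t$, up to a term bounded in probability. The coefficient interpolates between the Gaussian value $1$ and the true value $2$.

\section{Corridors and independent blocks of flights}
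\label{sec:blocks}

\subsection{Known properties of the collision map}

We use three published results on the billiard.

\emph{Tail of a flight.} For $s\ge1$,
\begin{equation}
\mu(\hat\kappa\in\ee_{>s})=\bar\tau\lambda_\ee s^{-2}+O(s^{-3}).
\label{eq:tail}
\end{equation}
This follows by summing the estimate $\mu(\kappa=\mathbf p_0+j\mathbf p)=\mathrm{const}\,j^{-3}+O(j^{-4})$ of Ref.~\cite[Sec.~4]{PT21}, which sharpens Ref.~\cite[Prop.~6]{SV}. The leading term is the normalized flux of lines that cross the corridor at an angle smaller than its width divided by $s$.

\emph{Isolation of long flights.} For every $K>0$,
\begin{equation}
\mu\big(|\kappa|>s,\ |\kappa\circ\FF^j|>|\kappa|^{4/5}\text{ for some }1\le j\le K\log|\kappa|\big)\le C_K\,s^{-2-1/45}.
\label{eq:isolation}
\end{equation}
This is Ref.~\cite[Lemma~16]{SV}, summed over the values of $\kappa$; see also Ref.~\cite[Sec.~3]{MPT}.

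\emph{Young tower} \cite{Young,Chernov,SV}. There is a set $\Lambda\subset M$ with a countable partition $\{\Lambda_a\}$, a return time $R$ constant on each $\Lambda_a$, and a probability $\mu_\Lambda$ invariant under $\FF^R:\Lambda\to\Lambda$. A finite sequence $\omega$ of symbols $a$ will be called a word, and $n(\omega)$ is the sum of its return times. For some $\vartheta<1$, the following hold.
\begin{enumerate}
\item[(T1)] $R$ has an exponential tail, and $\mu=\bar R^{-1}\sum_{l\ge0}\FF^l_*(\mu_\Lambda|_{R>l})$, where $\bar R=\int R\,d\mu_\Lambda$. In particular, $\mu_\Lambda\le\bar R\mu$.
\item[(T2)] Let $m$ be the law under $\mu_\Lambda$ of the itinerary $\mathbf a=(a_0,a_1,\dots)$ of $\FF^R$. Its restriction to $\{a_0=a\}$ is the image of $\phi_a\,m$ under $\mathbf a\mapsto a\mathbf a$, where $\phi_a>0$ and $[\log\phi_a]\le K_0$ for all $a$. Here $[\,\cdot\,]$ is the Lipschitz constant for the distance $\vartheta^j$ between sequences with exactly $j$ common initial symbols.
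\item[(T3)] If the itineraries of $y,y'\in\Lambda$ begin with the same word $\omega$, then $\kappa(\FF^jy)=\kappa(\FF^jy')$ for $j<n(\omega)$, and
\[
\mathrm{dist}(\FF^jy,\FF^jy')\le C(\vartheta^j+\vartheta^{n(\omega)-j}),\qquad 0\le j\le n(\omega).
\]
\end{enumerate}
The last bound is summable in $j$. Hence a word determines the total duration of any of its stretches of flights, up to an error bounded independently of the word.

We use Eq.~\eqref{eq:isolation} through the following consequence. Put
\[
\Sigma_n=\sum_{j<n}|\kappa\circ\FF^j|,
\qquad
\Delta_n=\Sigma_n-\max_{j<n}|\kappa\circ\FF^j| .
\]

\begin{lemma}\label{lem:defect}
If $2<p<2+1/45$ and $\epsilon>0$, then $\|\Delta_n\|_{L^p(\mu)}\le C_{p,\epsilon}\,e^{\epsilon n}$.
\end{lemma}

\begin{proof}
If $\Delta_n>ns$, two of the $n$ flights have $|\kappa|>s$. Suppose that $n\le K\log s$. The earlier of the two either has $|\kappa|>s^{5/4}$ or belongs to the set in Eq.~\eqref{eq:isolation}. By invariance, $\mu(\Delta_n>ns)\le C_Kn\,s^{-2-1/45}$ for $s\ge e^{n/K}$. Thus $\int(\Delta_n/n)^p\,d\mu\le e^{pn/K}+C_{K,p}\,n$, and $K$ is arbitrary.
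\end{proof}

We fix one such $p$ for the rest of the paper.

\subsection{Independent blocks}

The next lemma is a regeneration property of the kind found by Lalley \cite{Lalley} for Gibbs states and by Korepanov \cite{Korepanov} for Young towers. We include the short proof, which uses the same idea.

\begin{lemma}\label{lem:words}
There is a probability $P$ on nonempty words such that the concatenation of independent words $\omega_1,\omega_2,\dots$ of law $P$ has law $m$. Moreover, $n(\omega_1)$ has an exponential tail.
\end{lemma}

\begin{proof}
Let $m_{\omega,f}$ be the image of $f\,m$ under $\mathbf a\mapsto\omega\mathbf a$. By (T2),
\[
m_{\omega,f}=\sum_a m_{\omega a,f_a},
\qquad f_a(\mathbf a)=\phi_a(\mathbf a)f(a\mathbf a).
\]
Put $K=(K_0+1)/(1-\vartheta)$ and $\epsilon=e^{-K}/K$. If $[\log f]\le K$, then $[\log f_a]\le K-1$ and $f_a\ge e^{-K}\int f_a\,dm$. The function $f_a-\epsilon\int f_a\,dm$ is therefore positive, and its logarithm has Lipschitz constant at most $(K-1)/(1-\epsilon e^K)=K$.

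Start from the empty word and $f=1$. At each step set $P(\omega a)=\epsilon\int f_a\,dm$, and continue with the function $f_a-P(\omega a)$. Each step removes a fraction $\epsilon$ of the remaining mass. Hence $m=\sum_\omega P(\omega)\,m_{\omega,1}$, and the number of symbols in a word is geometric. Iterating this identity proves the first claim.

Let $R_j$ be the sum of the first $j$ return times. Since $\phi_a\le e^{K_0}\mu_\Lambda(\Lambda_a)$, property (T1) gives $\int e^{cR_j}d\mu_\Lambda\le C^j$ for small $c$. Thus $\PP(n(\omega_1)>n)\le(1-\epsilon)^j+C^je^{-cn}$. Take $j$ to be a small multiple of $n$.
\end{proof}

After enlarging the probability space, we may assume that the itinerary of a point $y$ of law $\mu_\Lambda$ is given as such a concatenation. We call the flights corresponding to one word a \emph{block}.

\subsection{Displacement and duration of a block}

By (T3), the following are functions of the word of a block:
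\begin{itemize}
\item $X$, the sum of its vectors $\kappa$;
\item $\zeta$, the value of $\hat\kappa$ on its first flight of maximal $|\kappa|$;
\item $D$, the sum of $|\kappa|$ over its other flights.
\end{itemize}
Clearly $|X-\zeta|\le D+C$. The duration is not a function of the word, so we let $T(\omega)$ be its supremum over the points whose itinerary begins with $\omega$. Put $T_i=T(\omega_1\cdots\omega_i)$ and $\bar T=\bar\tau\,\EE n(\omega_1)$.

\begin{lemma}\label{lem:block}
We have $D\in L^p$ and $\EE X=0$. There is a matrix $A_0$ such that, for $s\ge1$ and $i\ge1$,
\begin{gather}
\PP(\zeta\in\ee_{>s})=\bar T\lambda_\ee s^{-2}+O(s^{-p}),\label{eq:zeta}\\
\EE[X\otimes X;\,|\zeta|\le s]=\bar T\,(2\xi\log s\;I+A_0)+O(s^{-\delta}),\label{eq:cov}\\
\EE|T_i-i\bar T|\le Ci^{3/4}.\label{eq:clock}
\end{gather}
\end{lemma}

\begin{proof}
Take $p<p_1<2+1/45$. H\"older's inequality and $\mu_\Lambda\le\bar R\mu$ give
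\[
\|D\|_p\le C\sum_n\|\Delta_n\|_{L^{p_1}(\mu)}\,\PP(n(\omega_1)=n)^{1/p-1/p_1},
\]
which is finite by Lemmas~\ref{lem:defect} and \ref{lem:words}.

Apply the ergodic theorem to the flights and the law of large numbers to the blocks. For an integrable function $f(\kappa)$, this shows that the sum of $f(\kappa)$ over a block has mean $\EE n(\omega_1)\int f(\kappa)\,d\mu$. Hence $\EE X=0$. By Eq.~\eqref{eq:tail}, the mean number of flights in a block with $\hat\kappa\in\ee_{>s}$ is $\bar T\lambda_\ee s^{-2}+O(s^{-3})$. This number differs from the indicator of $\{\zeta\in\ee_{>s}\}$ by at most $(D/s)1_{D>s}\le(D/s)^p$. This proves Eq.~\eqref{eq:zeta}.

Integrating Eq.~\eqref{eq:zeta} gives an expansion of the form \eqref{eq:cov} for $\zeta\otimes\zeta$. The difference $X\otimes X-\zeta\otimes\zeta$ is bounded by $(D+C)(2|\zeta|+D+C)$. It belongs to $L^{1+\epsilon}$ for some $\epsilon>0$, since $p>2$ and $\zeta$ has all moments of order less than two. Its integral over $\{|\zeta|>s\}$ is thus $O(s^{-\delta})$, and Eq.~\eqref{eq:cov} follows.

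By (T3), $T(\omega\omega')=T(\omega)+T(\omega')+O(1)$. Also $T_1\le|\zeta|+D+C$, so $\|T_i\|_{3/2}\le Ci$. The ergodic theorem gives $T_i/i\to\bar T$ almost surely, and hence in mean. As $\EE T_i$ is additive up to a constant, $\EE T_i=i\bar T+O(1)$.

Now split $i$ words into groups of $j=\lceil i^{1/4}\rceil$ and a remainder. For independent centered variables $B_k$ one has $\EE|\sum B_k|^{3/2}\le2\sum\EE|B_k|^{3/2}$ \cite{vBE}. Applying this to the groups gives
\[
\EE|T_i-i\bar T|\le C\big[i/j+j+j(i/j)^{2/3}\big]\le Ci^{3/4}.\qedhere
\]
\end{proof}

For $u\ge0$, let $\Pi_u\xx=\xx\min(1,u/|\xx|)$ be the projection onto the disk of radius $u$. It is $1$-Lipschitz in $\xx$ and in $u$. Lemma~\ref{lem:block} gives $\PP(|X|>s)\le C(1+s)^{-2}$. Together with $\EE X=0$, this implies
\begin{equation}
|\EE\,\Pi_uX|\le\frac{C\,1_{u>0}}{1+u},
\qquad
\EE|\Pi_uX-\Pi_vX|^2\le C\Big|\log\frac{1+v}{1+u}\Big| .
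\label{eq:proj}
\end{equation}
Indeed, the first quantity is at most $\EE(|X|-u)_+$, and for $u<v$ the second is at most $\int_u^v2s\,\PP(|X|>s)\,ds$.

\section{Derivation of the compound Poisson approximation}
\label{sec:proof}

We prove Theorem~\ref{thm:main} in three steps. We first separate the initial flight from the later blocks. We then reduce $\rr(t)$ to a sum of independent vectors, and finally compare this sum with $Z_t$.

\subsection{Memory of the initial condition}

Let $k=\lceil K\log t\rceil$, with $K$ large. Adjoin to $y$ and its words an integer $l$, with weight $\bar R^{-1}1_{0\le l<R(y)}$, and the independent uniform variable $U$. Call the resulting probability $\PP_0$. By (T1), the point $x=\FF^{l+k}y$ has law $\mu$, so $g(x)\PP_0$ describes our initial distribution.

Let $\sigma$ be the first index with $n(\omega_1\cdots\omega_\sigma)\ge l+2k$. Since $n(\omega_1)>l$, we have $\sigma\le2k$. Let $\GG$ be the $\sigma$-algebra generated by $l,\omega_1,\dots,\omega_\sigma$. The weight defining $\PP_0$ depends only on $l$ and $\omega_1$, and $\sigma$ is a stopping time. The later words are therefore independent, of law $P$, and independent of $\GG$ and $U$.

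On an atom of $\GG$, the vector $\kappa(x)$ is constant and the endpoints of the flight $x$ vary by at most $C\vartheta^k$. Put $g'=\EE_0[g(x)\,|\,\GG]$. By condition (ii), $\EE_0|g(x)-g'|\le t^{-2}$ when $K$ is large. As $|\rr(t)|\le t$, passing from $g(x)\PP_0$ to $\PP=g'\PP_0$ changes the law of $\rr(t)$ by $O(1)$ in $W_2$. It preserves the law of $\kappa(x)$ and the independence just described. From now on we work under $\PP$.

Set $V=U\hat\kappa(x)$. Condition (i) and Eq.~\eqref{eq:tail} give, for $s\ge1$,
\begin{equation}
\PP(V\in\ee_{>s})=\int_{M_\ee}g\,\Big(1-\frac{s}{|\kappa|}\Big)_+d\mu
=\frac{w_\ee\lambda_\ee}{s}+O(s^{-2}).
\label{eq:V}
\end{equation}

Let $D_0$ be the time from the first collision of the particle to the end of the block $\omega_\sigma$. We claim that
\begin{equation}
\EE\min(D_0,t)^2\le Ct^{1-\delta}.
\label{eq:D0}
\end{equation}
It suffices to prove this under $g(x)\PP_0$. The event $\max_{i\le2k}n(\omega_i)>k$ has $\PP_0$-probability at most $Cke^{-ck}$. Since $g\in L^{3/2}(\mu)$, its probability under $g(x)\PP_0$ is at most $t^{-2}$ when $K$ is large.

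Outside this event, $D_0\le\Sigma'(x)$, where $\Sigma'=\Sigma_{2k}-|\kappa|$. Now $\min(|\kappa|,\Sigma')\le\Delta_{2k}$, $\max(|\kappa|,\Sigma')\le\Sigma_{2k}$ and $g\le C|\kappa|$. For $0<\epsilon<1$, it follows that
\[
g\min(\Sigma',t)^2\le Ct^{1-\epsilon}|\kappa|(\Sigma')^{1+\epsilon}
\le Ct^{1-\epsilon}\Delta_{2k}\Sigma_{2k}^{1+\epsilon}.
\]
Choose $\epsilon$ with $(1+\epsilon)p/(p-1)<2$. By H\"older's inequality, the integral of the right-hand side is at most $Ct^{1-\epsilon}\|\Delta_{2k}\|_p\,k^{1+\epsilon}$. Lemma~\ref{lem:defect} shows that this is $O(t^{1-\epsilon/2})$, which proves the claim.

\subsection{From collisions to continuous time}

For $i\ge1$, let $X_i,\zeta_i,D_i$ refer to the block $\omega_{\sigma+i}$. For $i\ge0$, let $S_i$ be the time at which the particle completes that block. We will show that
\begin{equation}
\Big\|\rr(t)-\Pi_tV-\sum_{i\ge1}\Pi_{u_i}X_i\Big\|_2\le Ct^{1/2-\delta},
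\qquad u_i=(t-i\bar T)_+ .
\label{eq:independent}
\end{equation}
The vectors subtracted from $\rr(t)$ are independent, because each block is cut off at a deterministic estimate of the time left.

Let $\GG_i$ be generated by $\GG$, $U$ and $\omega_{\sigma+1},\dots,\omega_{\sigma+i}$. By (T3), there are $\GG_i$-measurable variables $\hat S_i$ with $S_i-C\le\hat S_i\le S_i-1$. Put $v_i=(t-\hat S_{i-1})_+$. Successive times $S_i$ differ by at least $1-2\rho$. Therefore $v_i=0$ for $i>Ct$, and
\begin{equation}
\sum_i\frac{1_{v_i>0}}{1+v_i}+\sum_i\frac{1_{u_i>0}}{1+u_i}\le C\log t .
\label{eq:harmonic}
\end{equation}

Consider a path of unit speed that consists of one straight segment $\xx$ and of other pieces of total length at most $d$, and that stays at its endpoint once completed. Its displacement at time $u$ differs from $\Pi_u\xx$ by at most $2\min(d,u)$. We use this to compare each part of the trajectory with a projection.
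\begin{itemize}
\item The part before time $\min(S_0,t)$ has displacement $\Pi_tV+O(1+\min(D_0,t))$.
\item The blocks with $S_i\le t$ have total displacement $\sum X_i+O(1)$, since the offsets from the disk centers telescope. For each of them $|X_i|\le S_i-S_{i-1}+2\rho\le v_i$, so $X_i=\Pi_{v_i}X_i$.
\item A block with $S_{i-1}\le t<S_i$ contributes $\Pi_{v_i}X_i+O(1+D_i)$.
\item The blocks with $S_{i-1}>t$ contribute nothing, and their values of $v_i$ have a bounded sum.
\end{itemize}
Hence
\begin{equation}
\Big|\rr(t)-\Pi_tV-\sum_i\Pi_{v_i}X_i\Big|\le C\Big(1+\min(D_0,t)+\max_{1\le i\le Ct}D_i\Big).
\end{equation}
The maximum has $L^p$ norm $O(t^{1/p})$. With Eq.~\eqref{eq:D0}, the right-hand side is $O(t^{1/2-\delta})$ in $L^2$.

It remains to replace $v_i$ by $u_i$. The variable $v_i$ is $\GG_{i-1}$-measurable, while $X_i$ is independent of $\GG_{i-1}$. Split $\Pi_{v_i}X_i-\Pi_{u_i}X_i$ into its conditional mean and a martingale difference. Equations~\eqref{eq:proj} and \eqref{eq:harmonic} then give
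\begin{equation}
\EE\Big|\sum_i(\Pi_{v_i}X_i-\Pi_{u_i}X_i)\Big|^2
\le C\log^2t+C\sum_{i\le Ct}\EE\Big|\log\frac{1+v_i}{1+u_i}\Big| .
\label{eq:martingale}
\end{equation}

By Eqs.~\eqref{eq:V} and \eqref{eq:D0}, $\EE\min(S_0,t)^2\le Ct$. Also $S_i-S_0=T(\omega_{\sigma+1}\cdots\omega_{\sigma+i})+O(1)$. Equation~\eqref{eq:clock} thus implies
\[
\PP\big(|\hat S_{i-1}-i\bar T|>t^{7/8}\big)\le Ct^{-1/8},\qquad i\le Ct .
\]
Outside this event, the logarithm in Eq.~\eqref{eq:martingale} is $O(t^{-1/16})$, except for the $O(t^{15/16})$ indices with $|t-i\bar T|\le t^{15/16}$. In all cases it is $O(\log t)$. The right-hand side of Eq.~\eqref{eq:martingale} is therefore $O(t^{15/16}\log t)$, and Eq.~\eqref{eq:independent} follows.

\subsection{Short and long flights}

Write $d(A,B)=W_2(A-\EE A,B-\EE B)$. We have $d\le W_2\le d+|\EE A-\EE B|$. For sums of independent terms, $d(\sum A_i,\sum B_i)^2\le\sum d(A_i,B_i)^2$. We need the following comparisons.

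\begin{lemma}\label{lem:tools}
{\rm(a)} If $\nu$ is the law of a random vector $J$ restricted to $\mathbb R^2\setminus\{0\}$, then $d(J,\CP(\nu))^2\le\PP(J\ne0)\,\EE|J|^2$.

{\rm(b)} For finite measures $\nu,\nu'$ of bounded support on the rays $\mathbb R_+\ee$,
\[
d\big(\CP(\nu),\CP(\nu')\big)^2\le\sum_\ee\int_0^\infty2s\,|\nu(\ee_{>s})-\nu'(\ee_{>s})|\,ds .
\]

{\rm(c)} A sum of $n$ independent, identically distributed vectors in $\mathbb R^2$, of modulus at most $b$, is within $d$-distance $Cb(1+\log n)$ of a Gaussian vector with the same covariance.

{\rm(d)} Gaussian vectors with covariances $A$ and $A'$ are within $d$-distance $C\|A-A'\|^{1/2}$.
\end{lemma}

\begin{proof}
For (a), let $a=\PP(J\ne0)$. Couple a Bernoulli variable $B$ and a Poisson variable $B'$, both of mean $a$, so that $B'\ge1$ implies $B=1$. Then $\EE(B-B')^2=a^2$. Sum the first $B$, respectively $B'$, terms of one independent sequence with law $\nu/a$. The two sums differ in mean square by at most $a^2\,\EE|J|^2/a$.

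For (b), realize both processes on a given ray as images of one Poisson process of unit rate on $(0,\infty)$, under the generalized inverses $f,f'$ of the two tail functions. The difference of the sums has variance $\int(f-f')^2\le\int|f^2-f'^2|$. By Fubini's theorem, the latter is the stated integral.

Part (c) is Zhai's theorem \cite[Thm.~1.1]{Zhai}, applied to the centered vectors. Part (d) follows from $\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|^{1/2}$.
\end{proof}

Let $b=t^{1/3}$. In Eq.~\eqref{eq:independent}, replace $\Pi_tV$ by $J_0=\Pi_tV\,1_{|V|>b}$, and discard the $O(b)$ nonzero terms with $u_i<2b$. By Eq.~\eqref{eq:proj}, the cost in $d^2$ is $O(b^2+b\log t)$.

For each remaining index, put $J_i=\Pi_{u_i}\zeta_i\,1_{|\zeta_i|>b}$. Let $X_i'=\Pi_{2b}X_i$ if $|\zeta_i|\le b$. Otherwise, let $X_i'$ be an independent draw from the law of $\Pi_{2b}X$ conditioned on $|\zeta|\le b$. The conditional law of $X_i'$ given $J_i$ does not depend on $J_i$, so all the vectors $X_i'$ and $J_i$ are independent.

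The difference $\Pi_{u_i}X_i-X_i'-J_i$ has modulus at most
\[
\big(|X_i-\zeta_i|+|X_i'|\big)1_{|\zeta_i|>b}+|X_i-\zeta_i|\,1_{|X_i-\zeta_i|>b}.
\]
Its second moment is $O(b^{-\delta})$, because $X-\zeta\in L^p$ and $\EE|X_i'|^2=O(\log b)$. Replacing each $\Pi_{u_i}X_i$ by $X_i'+J_i$ therefore costs $O(t^{1-\delta})$ in $d^2$.

\emph{Long flights.} Let $\nu$ be the sum of the laws of the $J_i$, $i\ge0$, restricted to nonzero values. By Lemma~\ref{lem:tools}(a),
\[
d\Big(\sum_iJ_i,\CP(\nu)\Big)^2\le C\big(t/b+tb^{-2}\log t\big).
\]
For $b\le s<t$, the number of remaining indices with $u_i>s$ is $(t-s)/\bar T+O(b)$. Equations~\eqref{eq:zeta} and \eqref{eq:V} give
\begin{equation}
\nu(\ee_{>s})=\lambda_\ee\Big(\frac{w_\ee}{s}+\frac{t-s}{s^2}\Big)+O(ts^{-p}+bs^{-2}).
\end{equation}
The main term is Eq.~\eqref{eq:nu}. Let $\nu_t^>$ be the measure with this tail on $b<|\xx|\le t$; it does not involve $\ell$. The tails of both $\nu$ and $\nu_t^>$ are constant for $s\le b$ and vanish for $s\ge t$. Lemma~\ref{lem:tools}(b) yields
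\[
d\big(\CP(\nu),\CP(\nu_t^>)\big)^2\le C(tb^{2-p}+b\log t).
\]

\emph{Short flights.} The covariance of $X_i'$ equals the right-hand side of Eq.~\eqref{eq:cov} at $s=b$. Indeed, centering and conditioning change it by $O(b^{-\delta})$. So does the projection, since $|\zeta|\le b$ and $|X|>2b$ imply $2b<|X|\le2|X-\zeta|$. There are $t/\bar T+O(b)$ remaining indices. By Lemma~\ref{lem:tools}(c,d), $\sum X_i'$ is within $d$-distance $O(t^{1/2-\delta})$ of a centered Gaussian vector $G_t$ with covariance $t(2\xi\log b\;I+A_0)$.

The independent sum in Eq.~\eqref{eq:independent} has mean $O(\log t)$, by Eqs.~\eqref{eq:proj}, \eqref{eq:V} and \eqref{eq:harmonic}. The measure $\nu_t^>$ is symmetric. Collecting the estimates, we obtain
\begin{equation}
W_2\big(\rr(t),\,G_t+\CP(\nu_t^>)\big)=O(t^{1/2-\delta}),
\label{eq:almost}
\end{equation}
where the two terms are independent.

\emph{The length $\ell$.} The matrix $A_0$ does not depend on $g$. By Eq.~\eqref{eq:almost}, the matrices of second moments of the two sides differ by $o(t)$. In equilibrium, those of $\rr(t)$ and of $\CP(\nu_t^>)$ are multiples of $I$, by the symmetry of the square. Hence so is $A_0$, and we define $\ell$ by
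\begin{equation}
A_0=-2\xi\log\ell\;I .
\end{equation}

The restriction $\nu_t^\le$ of $\nu_t$ to $|\xx|\le b$ is symmetric, has mass $O(t)$, and satisfies
\[
\int\xx\otimes\xx\,d\nu_t^\le=2\xi t\log(b/\ell)\,I+O(b).
\]
Write it as the sum of $\lceil t^2\rceil$ equal measures, and apply parts (a), (c) and (d) of Lemma~\ref{lem:tools}. This gives $W_2(\CP(\nu_t^\le),G_t)\le Cb\log t$. Together with Eq.~\eqref{eq:almost}, it proves Theorem~\ref{thm:main}.\qed

\section{Computation of the moments}
\label{sec:moments}

\subsection{Moments of order at most two}

We prove Theorem~\ref{thm:moments}. Since $\nu_t$ is symmetric,
\begin{equation}
\EE|Z_t|^2=\int_0^t2s\,\nu_t(|\xx|>s)\,ds
=2\xi t\Big[2\log\frac t\ell+2\bar w-1\Big]+O(1).
\end{equation}
In the coupling of Theorem~\ref{thm:main}, the Cauchy--Schwarz inequality gives
\begin{equation}
\EE\big||\rr(t)|^2-|Z_t|^2\big|\le Ct^{1-\delta}\sqrt{\log t}.
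\label{eq:squares}
\end{equation}
This proves part (a).

For $q<2$, the cutoff at $t$ and the weights $w_\ee$ can be removed. Let $Y_t=\CP(t\nu_*)$, where $\nu_*$ has density $2\lambda_\ee s^{-3}$ on $\ee_{>\ell}$. For $1<q<2$, Eq.~\eqref{eq:nu} gives $\int|\xx|^q\,d|\nu_t-t\nu_*|=O(t^{q-1})$.

Couple $Z_t$ and $Y_t$ so that they share the points with intensity $\min(\nu_t,t\nu_*)$. The other points $\xx_j$ have independent symmetric signs, so
\[
\EE\Big|\sum\xx_j\Big|^q\le\EE\Big(\sum|\xx_j|^2\Big)^{q/2}\le\EE\sum|\xx_j|^q .
\]
Thus $W_q(Z_t,Y_t)=O(t^{1-1/q})$, and $W_q(\rr(t),Y_t)=O(t^{1/2-\delta})$, with $\delta$ depending on $q$. The same bound follows for $W_1$.

It now suffices to prove parts (b) and (c) for $Y_t$. For (b), the characteristic functions differ by at most $|\kk|W_1$. For (c), use Minkowski's inequality if $q\ge1$, and $|\EE|A|^q-\EE|B|^q|\le W_1(A,B)^q$ if $q<1$. The resulting relative errors are negative powers of $t$.

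The characteristic function of $Y_t$ is $e^{-t\psi(\kk)}$, where $\psi(\kk)=\int(1-\cos\kk\cdot\xx)\,d\nu_*$. Two integrations by parts and the expansion of the cosine integral give
\[
\int_\ell^\infty(1-\cos us)\frac{2\,ds}{s^3}=u^2\Big[\frac32-\gamma-\log(|u|\ell)\Big]+O(u^4).
\]
Therefore, for $\kk=|\kk|\nn$,
\begin{equation}
\psi(\kk)=\frac{\xi|\kk|^2}{2}\Big[3-2\gamma-\log(|\kk|^2\ell^2)+H(\nn)\Big]+O(|\kk|^4).
\end{equation}
Substituting $|\kk|^2=2z/(\xi tL)$ and using Eq.~\eqref{eq:L}, we find, for $z\le t$,
\begin{equation}
t\psi(\kk)=z\,(1+h/L)+O(z^2/t).
\label{eq:psi}
\end{equation}
This proves part (b).

For fixed $\xx$, the integral $\int_0^\infty\overline{(1-\cos\kk\cdot\xx)}\,z^{-1-q/2}dz$ is proportional to $|\xx|^q$. The constant is found by averaging over a Gaussian vector of covariance $\xi tL\,I$, whose characteristic function is $e^{-z}$. Hence
\begin{equation}
\frac{\EE|Y_t|^q}{\Gamma(1+q/2)(2\xi tL)^{q/2}}
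=\frac{q}{2\Gamma(1-q/2)}\int_0^\infty\overline{\big(1-e^{-t\psi}\big)}\,\frac{dz}{z^{1+q/2}} .
\end{equation}

We have $0\le1-e^{-t\psi}\le1$, and $t\psi\le Cz(1+|\log z|)$ for $z\le1$. If $K$ is large enough, the ranges $z<L^{-K}$ and $z>L^K$ thus contribute $O(L^{-J-1})$. In between, the error term of Eq.~\eqref{eq:psi} is negligible and $|h|\le C\log L\le L/2$. Taylor's formula then gives
\[
\Big|e^{-z(1+h/L)}-e^{-z}\sum_{j=0}^J\frac{(-zh/L)^j}{j!}\Big|\le e^{-z/2}\Big(\frac{z|h|}{L}\Big)^{J+1}.
\]
Integrate term by term and extend each integral to $(0,\infty)$, again at a cost $O(L^{-J-1})$. This proves Eqs.~\eqref{eq:expansion} and \eqref{eq:cj}.

Finally, take $q=1$. The mean of $\cos^2\varphi\,\log\cos^2\varphi$ is $\frac12-\log2$, so $\overline H=2\log2-1$ and $\overline h=-\gamma-\log(4z)$. Under the Gamma distribution of shape $1/2$, $\log z$ has mean $-\gamma-\log4$. Hence $c_1(1)=0$, which is the reason for the choice of $a_1$. For shape $3/2$, $\log z$ has mean $2-\gamma-\log4$ and variance $\pi^2/2-4$. Hence
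\[
c_2(1)=-\frac18\Big(\frac{\pi^2}{2}+\mathrm{Var}\,H\Big).
\]
Squaring Eq.~\eqref{eq:expansion} gives Eq.~\eqref{eq:m1}.\qed

\subsection{Number of trajectories}

We prove Theorem~\ref{thm:sample}. Couple each trajectory with its own copy of $Z_t$. By Eq.~\eqref{eq:squares}, this changes $\hat m_2$ by $o(1)$ in mean, uniformly in $N$.

If $Z_t=\sum\xx_j$, then $|Z_t|^2=\sum|\xx_j|^2+\sum_{j\ne j'}\xx_j\cdot\xx_{j'}$. The signs of the points are symmetric, so the second sum has mean zero and variance
\[
2\iint(\xx\cdot\xx')^2\,d\nu_t\,d\nu_t=O(t^2\log^2t).
\]
Hence, with errors understood in probability,
\begin{equation}
\hat m_2=Q+O(N^{-1/2}\log t)+o(1),
\label{eq:Q}
\end{equation}
where $Q$ is the sum of $v=|\xx|^2/(2\xi tN)$ over a Poisson process of intensity $N\nu_t$.

By Eq.~\eqref{eq:nu}, the values $v$ form a Poisson process on $(v_0,\theta]$, where $v_0=\ell^2/(2\xi tN)$. The mean number of them above $v$ is
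\begin{equation}
F(v)=\frac1v+\frac{\bar w-1}{\sqrt{\theta v}},\qquad v_0\le v<\theta,
\end{equation}
and $F(v)=F(v_0)$ for $v<v_0$. Consequently,
\begin{equation}
\EE Q=\int_0^\theta F\,dv=m_2+o(1),\qquad
\mathrm{Var}\,Q=\int_0^\theta2vF\,dv\le C\theta,\qquad
\log\EE e^{-aQ}=-\int_0^\theta ae^{-av}F\,dv .
\end{equation}

If $N/t\to\infty$, then $\theta\to0$, and the first two relations show that $\hat m_2-m_2\to0$. If $\theta\to\theta_0$, the first and third give part (a) by dominated convergence, for all complex $a$.

Suppose that $\theta\to\infty$, and take $a\ne0$ with $\mathrm{Re}\,a\ge0$. The integral $\int_0^\theta e^{-av}v^{-1/2}dv$ stays bounded, so the term containing $\bar w$ disappears in the limit. Then
\[
\log\EE e^{-aQ}=-a\Big[1+\int_{v_0}^\infty e^{-av}\frac{dv}{v}\Big]+o(1)
=a\log a-a(1-\gamma-\log v_0)+o(1).
\]
Thus $Q-1+\gamma+\log v_0$ converges to the Landau law. With Eq.~\eqref{eq:Q}, this proves part (b).

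It remains to show that $N/t\to\infty$ is necessary. If it fails, we can pass to a subsequence along which one of four cases holds.
\begin{itemize}
\item In case (a), the error has a nondegenerate limit.
\item In case (b), the error is $\log(N/t)+O(1)$, which tends to $-\infty$.
\item If $N\to\infty$ and $N=O(\log^2t)$, Eq.~\eqref{eq:Q} and the limit law of $Q$ give $\hat m_2/\log t\to1$, whereas $m_2/\log t\to2$.
\item If $N$ is constant, Eq.~\eqref{eq:lambert} shows that $\hat m_2/\log t$ has a nondegenerate limit.
\end{itemize}
In none of them does the error tend to zero.\qed

\section{Conclusions}
\label{sec:conclusions}

The slow approach of the infinite-horizon Lorentz gas to its Gaussian limit is described, up to negative powers of time, by the compound Poisson law \eqref{eq:nu}. Every logarithmic correction to the moments of order at most two is fixed by the corridors, the initial weights and one length $\ell$. Knowing the intercept of the second moment therefore determines the whole expansion of the first. Equation~\eqref{eq:relation} is the simplest instance.

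The required sample is also smaller than estimated in Ref.~\cite{CGLS}. A given flight has length of order $t$ with probability of order $t^{-2}$, but each trajectory contains a number of flights of order $t$. This is why the threshold in Theorem~\ref{thm:sample} is linear in $t$.

Two quantities remain undetermined. We have no closed formula for $\ell$, which plays the role of the diffusion coefficient of a finite-horizon table. Nor do we know the optimal exponent $\delta$. The proof inherits a small value from Eq.~\eqref{eq:isolation}, so our error bounds are not numerically useful at the times reached by existing simulations.

The second point matters for the slope of the first moment. The fits tabulated in Ref.~\cite{CGLS} correspond to values of $m_1$ between about $17$ and $48$. In this range, $dL/d\log t=L/(L-1)$ lies between about $1.02$ and $1.06$. The iterated logarithm thus has the sign of the observed excess of $\beta_1$, but explains only part of it. We expect the rest to come from the leading power-law correction, which we have not computed.

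\begin{thebibliography}{99}

\bibitem{BS} L.~A. Bunimovich and Ya.~G. Sinai, Commun. Math. Phys. \textbf{78}, 479 (1981).

\bibitem{Bleher} P.~M. Bleher, J. Stat. Phys. \textbf{66}, 315 (1992).

\bibitem{SV} D. Sz\'asz and T. Varj\'u, J. Stat. Phys. \textbf{129}, 59 (2007).

\bibitem{DC} D.~I. Dolgopyat and N.~I. Chernov, Russ. Math. Surv. \textbf{64}, 651 (2009).

\bibitem{Dettmann} C.~P. Dettmann, J. Stat. Phys. \textbf{146}, 181 (2012).

\bibitem{CGLS} G. Cristadoro, T. Gilbert, M. Lenci, and D.~P. Sanders, \emph{Measuring logarithmic corrections to normal diffusion in infinite-horizon billiards}, arXiv:1405.0975.

\bibitem{BCD} P. B\'alint, N. Chernov, and D. Dolgopyat, Contemp. Math. \textbf{698}, 35 (2017).

\bibitem{MZ} G. Cristadoro, T. Gilbert, M. Lenci, and D.~P. Sanders, \emph{Machta--Zwanzig regime of anomalous diffusion in infinite-horizon billiards}, arXiv:1408.0349.

\bibitem{Z18} L. Zarfaty, A. Peletskyi, I. Fouxon, S. Denisov, and E. Barkai, \emph{Dispersion of particles in an infinite-horizon Lorentz gas}, arXiv:1712.04397.

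\bibitem{Z19} L. Zarfaty, A. Peletskyi, E. Barkai, and S. Denisov, \emph{Infinite horizon billiards: Transport at the border between Gauss and L\'evy universality classes}, arXiv:1908.02053.

\bibitem{FD} I. Fouxon and P. Ditlevsen, \emph{Refined central limit theorem and infinite density tail of the Lorentz gas from L\'evy walk}, arXiv:1908.03094.

\bibitem{BBM} P. B\'alint, O. Butterley, and I. Melbourne, Commun. Math. Phys. \textbf{368}, 55 (2019).

\bibitem{MPT} I. Melbourne, F. P\`ene, and D. Terhesiu, \emph{Local large deviations for periodic infinite horizon Lorentz gases}, arXiv:2108.13748.

\bibitem{PT25} F. P\`ene and D. Terhesiu, Trans. Amer. Math. Soc. \textbf{378}, 1619 (2025).

\bibitem{BT} P. B\'alint and D. Terhesiu, \emph{Generalized law of iterated logarithm for the Lorentz gas with infinite horizon}, arXiv:2403.19582.

\bibitem{PT21} F. P\`ene and D. Terhesiu, Commun. Math. Phys. \textbf{382}, 1625 (2021); arXiv:2001.02270.

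\bibitem{ZK} G. Zumofen and J. Klafter, Physica D \textbf{69}, 436 (1993).

\bibitem{Young} L.-S. Young, Ann. Math. \textbf{147}, 585 (1998).

\bibitem{Chernov} N. Chernov, J. Stat. Phys. \textbf{94}, 513 (1999).

\bibitem{Lalley} S.~P. Lalley, Ann. Probab. \textbf{14}, 1262 (1986).

\bibitem{Korepanov} A. Korepanov, Commun. Math. Phys. \textbf{363}, 173 (2018).

\bibitem{vBE} B. von Bahr and C.-G. Esseen, Ann. Math. Stat. \textbf{36}, 299 (1965).

\bibitem{Zhai} A. Zhai, Probab. Theory Relat. Fields \textbf{170}, 821 (2018); arXiv:1602.05565.

\end{thebibliography}

\end{document}
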